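\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\ol}{\overline}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\cex}{\overline{\mathrm{ex}}}
\newcommand{\CEX}{\overline{\mathrm{EX}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A short proof for the Tur\'an number of three disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Tur\'an number} $\ex(n,H)$ is the largest size of a graph of order $n$ with no copy of $H$. Kostochka, Peng, Xiang and Zhang found $\ex(n,K_p\cup K_q\cup K_r)$, together with all extremal graphs, whenever $p\ge q\ge r\ge2$ and $n\ge p+q+r$. We give a short proof of their complete result. The main step passes from three cliques to two by deleting one independent set from the complement. The only outside result used is Tur\'an's theorem.
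\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$H$-free} if none of its subgraphs is a copy of $H$. We write $\ex(n,H)$ for the largest number of edges of an $H$-free graph on $n$ vertices, and $\EX(n,H)$ for the set of graphs attaining it. The symbols $G\cup H$, $kG$ and $\ol G$ stand for a disjoint union, $k$ disjoint copies and the complement.

It is easier to work with complements, so put $\cex(n,H)=\binom n2-\ex(n,H)$ and $\CEX(n,H)=\{\ol G:G\in\EX(n,H)\}$. Let $\ol T_{n,k}$ be the disjoint union of $k$ cliques, as equal as possible, on $n$ vertices in total, and let $\ol t_{n,k}$ be its number of edges. Tur\'an's theorem then reads as follows.

\begin{thm}[\cite{Turan}]\label{turan}
Let $n\ge p\ge2$. An $n$-vertex graph with no independent set of size $p$ has at least $\ol t_{n,p-1}$ edges, with equality only for $\ol T_{n,p-1}$.
\end{thm}

The study of $\ex(n,kK_p)$ goes back to Erd\H os~\cite{Erdos}, and for large $n$ it was settled by Moon~\cite{Moon} and Simonovits~\cite{Simonovits}. Erd\H os and Gallai~\cite{EG} solved the case $p=2$, and Brualdi and Mellendorf~\cite{BM} the case $n=kp$. Results for all $n$ on two cliques are due to Chen, Lu and Yuan, to Zhang and Yin, to Hu and to Luo. The graph $3K_p$ was treated by Zhang and Yin, by Zhang, and by Yan, Zhang and Peng; see~\cite{KPXZ,KPZ} for these references. Kostochka, Peng and Zhang~\cite{KPZ} dealt with $4K_p$. Recently Kostochka, Peng, Xiang and Zhang~\cite{KPXZ} solved the problem for three cliques of any sizes. This paper gives a shorter proof of their results, Theorems~\ref{small}--\ref{graphs} below (Theorems 4--6 in~\cite{KPXZ}).

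Say that a graph \emph{admits} $(a_1,\dots,a_j)$ if it has pairwise disjoint independent sets of sizes $a_1,\dots,a_j$. Fix $p\ge q\ge r\ge2$ and let $F=K_p\cup K_q\cup K_r$. Then $\cex(n,F)$ is the least size of an $n$-vertex graph that does not admit $(p,q,r)$.

\begin{thm}[\cite{KPXZ}]\label{small}
Let $n=p+q+r\ge7$. Then $\cex(n,F)=\min\{6,\ol t_{n,p-1}\}$, and $\CEX(n,F)$ consists of the graphs of this size among $K_4\cup\ol K_{n-4}$, $\ol T_{n,p-1}$ and, if $n=7$, $K_{1,6}$.

Here $\ol t_{n,p-1}=5$ if $p\ge6$ and $q=r=2$; $\ol t_{n,p-1}=6$ if $(p,q,r)=(5,2,2)$, or if $p\ge7$ and $(q,r)=(3,2)$; and $\ol t_{n,p-1}>6$ otherwise.
\end{thm}

Write $(p_1,p_2,p_3)=(p,q,r)$, and let $c$ be the number of indices $i\in\{2,3\}$ with $p_i=p$. Put
\[
J_n=\ol K_c\cup\ol T_{n-c,p-1},\qquad s_\ell=n-(p_1+\dots+p_\ell)+1 .
\]
For $\ell\ge2$, let $\FF_\ell(n)$ be the family of $n$-vertex graphs of the following two forms, where $x,y,z\ge0$:
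\begin{itemize}
\item[(F1)] $xK_{2\ell-1}\cup yK_{2\ell}\cup\ol K_z$, with $(\ell-1)x+\ell y=s_\ell$ and $x+y\le p_\ell-1$;
\item[(F2)] $xK_{2\ell-1}\cup yK_{2\ell}\cup K_{1,2\ell-1}$, with $p_1=\dots=p_\ell=x+y+2$.
\end{itemize}
Also put $\FF_1(n)=\emptyset$.

\begin{thm}[\cite{KPXZ}]\label{value}
Let $n\ge p+q+r+1$ and $s=n-p-q-r+1$. Then
\[
\cex(n,F)=\begin{cases}
\min\{5s,\ 3(s+r),\ \ol t_{n-c,p-1}\}, & \text{if } n\le4(p-1)+c,\\
\min\{5s,\ \ol t_{n-c,p-1}\}, & \text{if } 4(p-1)+c\le n\le5(p-1)+c,\\
\ol t_{n-c,p-1}, & \text{if } n\ge5(p-1)+c.
\end{cases}
\]
\end{thm}

\begin{thm}[\cite{KPXZ}]\label{graphs}
Let $n\ge p+q+r+1$. For $0\le i\le2$, let $\HH_i(n)$ be the set of graphs in $\CEX(n,F)$ that admit $(p_1,\dots,p_i)$ but not $(p_1,\dots,p_{i+1})$. If $i<c$, then $\HH_i(n)=\emptyset$. If $i\ge c$, then $\HH_i(n)$ consists of the graphs with exactly $\cex(n,F)$ edges that belong to $\FF_{i+1}(n)$ or, when $i=c$, are equal to $J_n$.

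Moreover, if $p=q=r$, then $\CEX(n,F)$ is $\FF_3(n)$ for $n\le6p-6$ and $\{J_n\}$ for $n\ge6p-5$.
\end{thm}

In the notation of~\cite{KPXZ}, the graphs (F1) form $\mathbb K_{3,4}(n,q-1)$ for $\ell=2$ and $\mathbb K_{5,6}(n,r-1)$ for $\ell=3$. The graph (F2) is $K^*_{3,4}(n)$, which exists when $p=q$ and $3p-2\le n\le4p-4$, or $K^*_{5,6}(n)$, which exists when $p=q=r$ and $5p-4\le n\le6p-6$.

As in~\cite{KPXZ}, the main task is to show that $e(G)\ge5s$ when $G$ has disjoint independent sets $P,Q$ of sizes $p,q$ but does not admit $(p,q,r)$. The key point is that $G-Q$ is an instance of the two-clique problem \emph{with the same $s$}, and so has at least $3s$ edges. It remains to find $2s$ edges at $Q$. One count does this, except in a degenerate case where a simple weighting gives more than $5s$ edges. This replaces the auxiliary digraph, the six cases and the three discharging procedures used for three cliques in~\cite{KPXZ}. The same count finds the extremal graphs and handles $n=p+q+r$. A short induction (Lemma~\ref{degree}) takes the place of the Hajnal--Szemer\'edi theorem~\cite{HS}.

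Several ingredients come from~\cite{KPXZ}, and all are proved again here. They are the statement of Theorem~\ref{blocked} (their Theorems 7 and 8), the deletion of a vertex of large degree, the choice of a third set of least degree sum with a weighting around it, the induction in Lemma~\ref{large}, and the edge deletion in Section~\ref{final}. The bound $e(G-Q)\ge3s$ appears there for $n=p+q+r$ only. Exchanges with solo neighbors come from Kierstead and Kostochka~\cite{KK}, and counts of solo neighbors similar to ours occur in~\cite{KPXZ,KPZ}.

Section~\ref{notation} states Theorem~\ref{blocked} and reduces it to graphs with small degrees. Section~\ref{two} proves it for two cliques, and Sections~\ref{setup} and~\ref{cases} prove it for three. Theorem~\ref{small} is deduced in Section~\ref{helpful}, and Theorems~\ref{value} and~\ref{graphs} in Section~\ref{final}. Section~\ref{remarks} comments on more cliques.

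\section{Notation and definitions}\label{notation}

We write $e(G)$ for the number of edges of $G$, $d(v)$ for the degree of $v$ in $G$, $N[v]$ for its closed neighborhood, and $e[X,Y]$ for the number of edges between $X$ and $Y$. Put $\partial(X)=\sum_{v\in X}d(v)$. If $x$ is the only neighbor in $X$ of a vertex $u\notin X$, then $x$ is the \emph{solo neighbor} of $u$ in $X$. In that case $X-x+u$ is independent whenever $X$ is.

In Sections~\ref{notation}--\ref{cases}, the integers $p_1,\dots,p_\ell$ need only satisfy $p_i\ge p_\ell\ge2$ for all $i$. We define $s_\ell$ and $\FF_\ell(n)$ as above, with $n=|V(G)|$, and we abbreviate $s=s_\ell$ and $L=2\ell-1$.

\begin{defn}
A \emph{base} of $G$ is a sequence of disjoint independent sets of sizes $p_1,\dots,p_{\ell-1}$. The graph $G$ is \emph{blocked} for $(p_1,\dots,p_\ell)$ if it has a base but does not admit $(p_1,\dots,p_\ell)$. A vertex is \emph{free} if some base avoids it.
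\end{defn}

Deleting a free vertex leaves a blocked graph and lowers $s$ by one.

\begin{thm}\label{blocked}
Let $\ell\in\{2,3\}$. Every blocked $n$-vertex graph has at least $Ls$ edges, and those with exactly $Ls$ edges are the members of $\FF_\ell(n)$.
\end{thm}

The first lemma shows that the members of $\FF_\ell(n)$ are indeed blocked and have $Ls$ edges.

\begin{lemma}\label{examples}
Let $\ell\ge2$.

\textup{(a)} The graph $G=xK_L\cup yK_{L+1}\cup\ol K_z$ has $Ls$ edges if and only if $(\ell-1)x+\ell y=s$. In that case $G$ does not admit $(p_1,\dots,p_\ell)$, and $G$ is blocked if and only if $x+y\le p_\ell-1$.

\textup{(b)} A graph of the form \textup{(F2)} is blocked and has $Ls$ edges.
\end{lemma}

\begin{proof}
A clique on $t\in\{L,L+1\}$ vertices has $L(t-\ell)$ edges, and any $\ell$ independent sets miss at least $t-\ell$ of its vertices. Put $j=x+y$.

(a) The first claim follows. If $e(G)=Ls$, then $\ell$ independent sets cover at most $n-s<\sum p_i$ vertices. Also $n=s+\ell j+z$, that is,
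\begin{equation}\label{isolated}
z+1=\sum_{i=1}^{\ell}(p_i-j).
\end{equation}
If $j\le p_\ell-1$, there are thus enough isolated vertices for a base whose $i$th set has one vertex from each of the $j$ cliques and $p_i-j$ isolated vertices. If $j\ge p_\ell$, there is no base, since unused vertices from $p_\ell$ different cliques would complete it.

(b) Counting vertices gives $s=1+(\ell-1)x+\ell y$, so there are $Ls$ edges. An independent set of size $j+2$ needs two leaves of the star. The $2\ell-1$ leaves suffice for $\ell-1$ such sets but not for $\ell$.
\end{proof}

\begin{lemma}\label{reduction}
Let $\ell\ge2$. Suppose that $e(G)\ge Ls$, with equality only if $G\in\FF_\ell(n)$, for all blocked graphs $G$ with $s\ge1$ whose free vertices have degree at most $2\ell-2$. Then the same holds for all blocked graphs.
\end{lemma}

\begin{proof}
We use induction on $s$; the case $s\le0$ is trivial. We may assume that some free vertex $v$ has degree at least $L$. Then $e(G)\ge L(s-1)+d(v)\ge Ls$. Suppose that $e(G)=Ls$. The same inequality shows that
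\begin{equation}\label{tight}
\text{if $w$ is free and $d(w)\ge L$, then $d(w)=L$ and $G-w\in\FF_\ell(n-1)$.}
\end{equation}
Call the components $K_L$ and $K_{L+1}$ of $G-v$ \emph{large}.

Suppose that $v$ has a neighbor $w$ in a large component $K$. A base of $G-v$ misses a vertex of $K$, so by symmetry $w$ is free. By~\eqref{tight}, $K=K_L$ and $G-w\in\FF_\ell(n-1)$. In a member of this family, an edge whose ends both have degree below $L$ lies in a component $K_L$. So $K-w$ lies in a component $K_L$ of $G-w$, whose remaining vertex can only be $v$. Thus $v$ is adjacent to exactly the vertices of $K$, and $G\in\FF_\ell(n)$.

Now suppose that $v$ has no neighbor in a large component. Let $j$ be the number of these components, and let $H$ be the rest of $G$. Then $H$ does not admit $(p_1-j,\dots,p_\ell-j)$.

If $G-v$ has the form (F2), then all $p_i-j$ equal $2$ and $H-v=K_{1,L}$. Pair $v$ with its non-neighbor in this star. At least $2\ell-2$ leaves remain, and they give $\ell-1$ more independent pairs, a contradiction.

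So $G-v$ has the form (F1) and $H=K_{1,L}\cup\ol K_z$ for some $z$. The numbers $p_i-j$ are positive, and by~\eqref{isolated} for $G-v$ they sum to $2\ell+z=|V(H)|$. If $p_\ell-j\le z+1$, we could form the last set from $v$ and isolated vertices of $H$, and split the rest of $H$ arbitrarily. Hence $p_i-j\ge z+2$ for all $i$. This forces $z=0$ and $p_i=j+2$ for all $i$, so $G$ has the form (F2).
\end{proof}

\section{Two cliques}\label{two}

\begin{proof}[Proof of Theorem~\ref{blocked} for $\ell=2$]
Let $G$ be blocked for $(p,q)$. By Lemma~\ref{reduction}, we may assume that $s\ge1$ and that all free vertices have degree at most $2$.

Suppose that some vertex $v$ has degree at least $3$, so that it lies in every independent set of size $p$. Let $P$ be such a set and $T=V(G)\setminus P$. Each $u\in T$ has a neighbor in $P-v$, since otherwise $P-v+u$ would be a base. So $\partial(P)\ge|T|+3$. As the vertices of $T$ are free, the edges of $G[T]$ form a matching. Since $G[T]$ has no independent set of size $q$, this matching has at least $|T|-(q-1)=s$ edges. Hence $|T|\ge2s$ and $e(G)\ge3s+3$.

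Otherwise $G$ is a disjoint union of paths and cycles. Let $t$ be the number of odd cycles, and delete one vertex from each of them. What remains consists of even cycles and paths. Let $b$ of these paths have odd order, and write $n-t=2a+b$. The remaining vertices can be split into independent sets of sizes $a+i$ and $a+b-i$ for any $0\le i\le b$. The independence number of $G$ is $a+b$, so $q\le p\le a+b$. If $p+q\le n-t$, the choice $i=\max\{0,p-a\}$ shows that $G$ admits $(p,q)$. Therefore $t\ge s$, and $e(G)\ge3t\ge3s$. Equality forces $G=sK_3\cup\ol K_{n-3s}$, and then $G\in\FF_2(n)$ by Lemma~\ref{examples}.
\end{proof}

\section{Setup for three cliques}\label{setup}

For the moment let $\ell\ge1$ be arbitrary, and let $G$ be blocked with $s\ge1$. Let $R$ be a largest independent set that is disjoint from some base, and put $\rho=|R|$. Then $1\le\rho\le p_\ell-1$. If we replace $p_\ell$ by $\rho+1$, then $G$ stays blocked with the same bases, and $s$ grows by $p_\ell-1-\rho$. Lemmas~\ref{degree} and~\ref{core} below follow from their versions with this replacement, so we assume that $\rho=p_\ell-1$.

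Take a base $(V_1,\dots,V_{\ell-1})$ disjoint from $R$. Let $S$ be the set of vertices outside the base and $R$; thus $|S|=s$. For $I\subseteq\{1,\dots,\ell-1\}$, put $W=S\cup\bigcup_{i\in I}V_i$. Call $I$ \emph{loose} if $G[W-w]$ admits $(p_i)_{i\in I}$ for every $w\in W$. The empty set is loose.

\begin{lemma}\label{loose}
Let $I$ be a maximal loose set. Then every $w\in W$ is free and has a neighbor in $R$ and in each $V_j$ with $j\notin I$.
\end{lemma}

\begin{proof}
The sets in $W-w$, together with the $V_j$ for $j\notin I$, form a base that avoids $R+w$. So $w$ is free, and it has a neighbor in $R$ by the maximality of $R$. If $w$ had no neighbor in $V_j$, then any $v\in V_j$ could be avoided by using $V_j-v+w$ and the sets in $W-w$. Then $I\cup\{j\}$ would be loose.
\end{proof}

\begin{lemma}\label{degree}
Let $\ell\ge1$ and $D\ge2\ell-2$. If all free vertices of a blocked graph have degree at most $D$, then $s\le(D-\ell+1)(p_\ell-1)$.
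\end{lemma}

\begin{proof}
We use induction on $\ell$, and may assume that $s\ge1$. Let $I$ be a maximal loose set, and put $a=\ell-1-|I|$. If $a=0$, as is always the case for $\ell=1$, then Lemma~\ref{loose} gives $s+(\ell-1)\rho\le|W|\le\partial(R)\le D\rho$, as required.

Let $a\ge1$. The graph $G[W]$ is blocked for the sequence of length $\ell-a$ formed by the $p_i$ with $i\in I$, followed by $p_\ell$. Its parameter is $s-\rho$. By Lemma~\ref{loose}, its degrees are at most $D-a-1$, and $D-a-1\ge2(\ell-a)-2$. By induction, $s-\rho\le(D-\ell)\rho$.
\end{proof}

In view of Lemmas~\ref{examples} and~\ref{reduction}, the next lemma proves Theorem~\ref{blocked} for $\ell=3$.

\begin{lemma}\label{core}
Let $p,q\ge r\ge2$. Suppose that $G$ is blocked for $(p,q,r)$, that $s\ge1$, and that all free vertices have degree at most $4$. Then $e(G)\ge5s$. If $e(G)=5s$, then every component of $G$ is $K_5$ or $K_1$. If $s=1$ and $e(G)\le6$, then $G=K_4\cup\ol K_{n-4}$.
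\end{lemma}

\section{Proof of Lemma~\ref{core}}\label{cases}

Among the possible sets $R$, choose one with $\partial(R)$ least. Then choose a base $(P,Q)$ disjoint from $R$ and a loose set $I$ with $|I|$ as large as possible. The roles of $P$ and $Q$ are symmetric, so if $|I|=1$ we may assume that $W=S\cup P$.

The graph $G-Q$ is blocked for $(p,r)$ and has the same parameter $s$. By Section~\ref{two},
\begin{equation}\label{delete}
e(G-Q)\ge3s,\qquad\text{and so}\qquad e(G)\ge3s+\partial(Q).
\end{equation}

Suppose that $|I|\le1$. For $x\in Q$, let $\sigma(x)$ be the number of vertices of $W$ whose solo neighbor in $Q$ is $x$. Every vertex of $W$ has a neighbor in $Q$, so
\begin{equation}\label{count}
e[Q,W]\ge2|W|-\sum_{x\in Q}\sigma(x).
\end{equation}
Let $x$ be the solo neighbor of $w\in W$. There is a base $(P',Q)$ avoiding $R+w$, with $P'=P$ if $I=\emptyset$. Then $(P',Q-x+w)$ is a base avoiding $R+x$. Hence
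\begin{equation}\label{solo}
\text{if $\sigma(x)\ge1$, then $d(x)\le4$ and $x$ has a neighbor in $R$.}
\end{equation}

\medskip
\noindent{\bf Case 1: $|I|=2$.}
Here $W=V(G)\setminus R$. All vertices are free, and every $v\in W$ has a neighbor in $R$. If $y$ is the solo neighbor of $v$ in $R$, then $R-y+v$ is disjoint from a base inside $W-v$. So $d(v)\ge d(y)$ by the choice of $R$.

Give each vertex $v$ the weight $10-d(v)$, and let each $v\in W$ share its weight equally among its neighbors in $R$. A vertex $y\in R$ of degree $d\le4$ receives at most $10-d$ from each neighbor, since a neighbor that splits its weight sends at most $5$. So $y$ ends with at most $(d+1)(10-d)\le30$. Thus $10n-2e(G)\le30\rho$, and $e(G)\ge5(n-3\rho)\ge5s+10$.

\medskip
\noindent{\bf Case 2: $|I|=1$.}
By~\eqref{solo}, $\sigma(x)\le3$ for all $x$, and $e[Q,R]\ge\frac13\sum\sigma(x)$. Since $\sum\sigma(x)\le|W|$, \eqref{count} gives $\partial(Q)\ge\frac43|W|=\frac43(s+p)$. By Lemma~\ref{degree}, $s\le2\rho\le2p-2$. Hence $\partial(Q)\ge2s+\frac43$, and $e(G)\ge5s+2$ by~\eqref{delete}.

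\medskip
\noindent{\bf Case 3: $I=\emptyset$.}
Now $W=S$. By the choice of $I$ and Lemma~\ref{loose},
\begin{equation}\label{all}
\parbox{0.85\linewidth}{for \emph{every} base $(P,Q)$ disjoint from $R$, each vertex outside $P\cup Q\cup R$ has neighbors in all of $P$, $Q$ and $R$.}
\end{equation}
So the exchange that gave~\eqref{solo} shows that each $x$ with $\sigma(x)\ge1$ has neighbors in both $P$ and $R$, and therefore $\sigma(x)\le2$. Adding these two edges at each such $x$ to~\eqref{count}, we get
\begin{equation}\label{main}
\partial(Q)\ge2s+|\{x\in Q:\sigma(x)=1\}|.
\end{equation}
By~\eqref{delete}, $e(G)\ge5s$.

\medskip
It remains to prove the two structural claims, whose hypotheses can hold only in Case~3. There \eqref{delete} and~\eqref{main} hold for either set of any base disjoint from $R$. Take any $u\in S$. As $d(u)\le4$, by~\eqref{all} it has a solo neighbor $x$ in $P$ or in $Q$, say in $Q$. Put $Q^*=Q-x+u$.

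Suppose that $e(G)=5s$. Then $G-Q$ and $G-Q^*$ have $3s$ edges each, so both belong to $\FF_2(n-q)$. Also $\sigma(x)=2$. Let $u'$ be the other vertex of $S$ whose solo neighbor is $x$. By~\eqref{all}, $u'$ has a neighbor in $Q^*$, which must be $u$. So $u$ and $u'$ are adjacent vertices of degree $3$ in $G-Q$, and hence lie in a component $K_4$ of $G-Q$. That is, $N[u']-x$ is a clique. In the same way $x$ and $u'$ are adjacent vertices of degree $3$ in $G-Q^*$, so $N[u']-u$ is a clique. Since $ux$ is an edge, $N[u']$ induces a $K_5$. Its vertices in $P$ and $Q$ are solo neighbors of $u$. So all its vertices are free, and it is a component of $G$. Thus each vertex of $S$ lies in a component $K_5$ with exactly two vertices in $S$. These components contain all $5s$ edges of $G$.

Suppose that $s=1$ and $e(G)\le6$. By~\eqref{main}, $\partial(Q)\ge3$, so \eqref{delete} gives $\partial(Q)=e(G-Q)=3$. The same holds for $Q^*$. Hence $d(u)=d(x)=3$, and $u$ has degree $2$ in $G-Q$. By Section~\ref{two}, the three edges of $G-Q$ form a triangle or a star, so they form a triangle $uvw$. Likewise the edges of $G-Q^*$ form a triangle through $x$, and one of them is $vw$. So $\{u,x,v,w\}$ induces a $K_4$, which contains all edges of $G$. \qed

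\section{Helpful lemmas and the proof of Theorem~\ref{small}}\label{helpful}

From now on $(p_1,p_2,p_3)=(p,q,r)$ with $p\ge q\ge r\ge2$, and $n\ge p+q+r$. Put $k=p-1$ and $\tau_n=e(J_n)=\ol t_{n-c,k}$. Every independent set of size $p$ in $J_n$ uses a vertex of $\ol K_c$. So $J_n$ admits $(p_1,\dots,p_c)$ but not $(p_1,\dots,p_{c+1})$, and $\cex(n,F)\le\tau_n$.

Let $\ell\in\{2,3\}$ and $L=2\ell-1$. Since $p_1+\dots+p_\ell\le\ell k+c+1$,
\begin{equation}\label{slarge}
s_\ell\ge n-c-\ell k .
\end{equation}
If $Lk\le n-c\le2\ell k$, then the $k$ cliques of $\ol T_{n-c,k}$ have order $L$ or $L+1$, and so
\begin{equation}\label{middle}
\tau_n=L(n-c-\ell k)\le Ls_\ell .
\end{equation}

\begin{lemma}\label{upper}
If $s_\ell\ge2$ and $n-c\le2\ell k$, then $\cex(n,F)\le Ls_\ell$.
\end{lemma}

\begin{proof}
We may assume that $Ls_\ell<\tau_n$. By~\eqref{middle}, $n-c<Lk$. So all degrees in $J_n$ are at most $2\ell-2$, and $Ls_\ell<(\ell-1)n$. As $\ell\le3$ and $s_\ell\ge2$, we can write $s_\ell=(\ell-1)x+\ell y$ with integers $x,y\ge0$. The graph $xK_L\cup yK_{L+1}$ has $Ls_\ell$ edges and minimum degree at least $2\ell-2$, so it has fewer than $n$ vertices. Add isolated vertices and apply Lemma~\ref{examples}(a).
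\end{proof}

\begin{lemma}\label{large}
Let $n-c\ge2\ell k$. If an $n$-vertex graph $G$ is blocked for $(p_1,\dots,p_\ell)$ and $e(G)\le\tau_n$, then $G=J_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $n-c=2\ell k$. By~\eqref{middle} and Theorem~\ref{blocked}, $G\in\FF_\ell(n)$ and $e(G)=\tau_n=k\binom{2\ell}2$. A member of $\FF_\ell(n)$ has at most $k$ nontrivial components, so here it has $k$ of them and each is $K_{2\ell}$. Thus $G=J_n$.

Now let $n-c>2\ell k$, and put $h=\lfloor(n-c-1)/k\rfloor=\tau_n-\tau_{n-1}$. Then $h\ge2\ell$, and $s_\ell>(h-\ell)k$ by~\eqref{slarge}. By Lemma~\ref{degree} with $D=h-1$, some free vertex $v$ has degree at least $h$. By induction, $G-v=J_{n-1}$, and so $d(v)=h$.

Suppose that $v$ has a non-neighbor in each of the $k$ cliques of $\ol T_{n-c-1,k}$. Together with $v$ they form an independent set of size $p$. Each clique has at least two further vertices, and with $\ol K_c$ these supply independent sets of sizes $q$ and $r$, a contradiction. So $v$ is joined to all of one clique. That clique has at least $h=d(v)$ vertices, so $G=J_n$.
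\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
None of the listed graphs admits $(p,q,r)$. Let $G$ be any $n$-vertex graph with $e(G)\le6$ that does not admit $(p,q,r)$. If $G$ has no independent set of size $p$, then Theorem~\ref{turan} applies. Otherwise $G$ admits $(p,q)$, by Theorem~\ref{blocked} and $3s_2\ge9$. So $G$ is blocked with $s_3=1$. If all degrees are at most $4$, then $G=K_4\cup\ol K_{n-4}$ by Lemma~\ref{core}.

Let $d(v)\ge5$. Since $G-v$ has at most one edge, any $p+q$ of its vertices split into independent sets of sizes $p$ and $q$. So $v$ lies in no independent set of size $r$. The number of its non-neighbors is $r-1+(p+q-d(v))$. If $d(v)=5$, then either there are at least $r$ of them, or $(p,q,r)=(3,2,2)$ and there is one. In both cases $r-1$ of them are independent, a contradiction. So $d(v)=6$, $G-v$ has no edges, and $p+q<6$. This means that $n=7$ and $G=K_{1,6}$.

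Finally, $\ol t_{n,p-1}\ge q+r+1$, with equality if and only if $p\ge q+r+2$. For $q=r=2$ and $p=3,4,5$, its values are $9,7,6$. This gives the last sentence of the theorem.
\end{proof}

For the excluded triple $(2,2,2)$ with $n=6$, Theorem~\ref{blocked} gives in the same way the known answer $\CEX(6,3K_2)=\FF_3(6)=\{K_{1,5}\}$.

\section{Proof of Theorems~\ref{value} and~\ref{graphs}}\label{final}

Let $n\ge p+q+r+1$, so that $s_3=s\ge2$ and $s_2=s+r$. Let $G\in\CEX(n,F)$; thus $e(G)\le\tau_n$. Let $\ell$ be least such that $G$ does not admit $(p_1,\dots,p_\ell)$. If we delete an edge of $G$, the three independent sets appear, and at most one of them contains both ends of that edge. So $G$ has $c$ disjoint independent sets of size $p$, and $\ell\ge c+1$.

If $\ell=1$, then $c=0$ and $G=J_n$ by Theorem~\ref{turan}. If $\ell\ge2$ and $n-c\ge2\ell k$, then $G=J_n$ by Lemma~\ref{large}. If $\ell\ge2$ and $n-c\le2\ell k$, then Lemma~\ref{upper} and Theorem~\ref{blocked} give $e(G)=(2\ell-1)s_\ell$ and $G\in\FF_\ell(n)$.

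Together with Lemma~\ref{upper}, this shows that $\cex(n,F)$ is the minimum of $\tau_n$, of $3s_2$ if $n-c\le4k$, and of $5s_3$ if $n-c\le6k$. By~\eqref{middle}, the second term can be dropped when $n-c\ge3k$, and the third when $n-c\ge5k$. This proves Theorem~\ref{value}.

We have also shown that $\HH_i(n)=\emptyset$ for $i<c$, and that each graph in $\HH_i(n)$ is in $\FF_{i+1}(n)$ or equals $J_n$. Conversely, the members of $\FF_{i+1}(n)$, and $J_n$ when $i=c$, admit $(p_1,\dots,p_i)$ but not $(p_1,\dots,p_{i+1})$. So they belong to $\HH_i(n)$ exactly when they have $\cex(n,F)$ edges.

If $p=q=r$, then $\ell=3$ for every extremal graph. Hence $\CEX(n,F)$ is $\FF_3(n)$ for $n\le6p-4$, and it is $\{J_n\}$ for $n\ge6p-4$. For $n=6p-5$ there is no graph (F2), and the conditions $2x+3y=3p-4$ and $x+y\le p-1$ in (F1) force $x=1$ and $y=p-2$. So $\FF_3(6p-5)=\{J_{6p-5}\}$. This proves Theorem~\ref{graphs}. \qed

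\section{Concluding remarks}\label{remarks}

Lemma~\ref{degree} is related to the Hajnal--Szemer\'edi theorem and to its recent version for prescribed class sizes~\cite{Birken}. It is much easier because it asks for only about half of the color classes.

Conjecture~1 of~\cite{KPXZ} asserts that a blocked graph has at least $(2\ell-1)s$ edges for every $\ell$. We do not prove it for $\ell\ge4$. Lemmas~\ref{reduction}, \ref{loose} and~\ref{degree} hold for all $\ell$, and by induction on $\ell$ it would again suffice to find a set $Q$ in a base with $\partial(Q)\ge2s$. The new situation is a nonempty maximal loose set that omits at least two indices, where an exchange with a solo neighbor may destroy looseness.

\end{document}
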